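\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Ybar}{\overline{Y}}

\title{The $r$-Braid Arrangement via Fixed Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blankers, Clader, Halacheva, Liu, and Ross proved that the minimal wonderful compactification of the $r$-braid arrangement is a fine moduli space of stable rational curves with an automorphism of order $r$. We give a short proof, which identifies both spaces with one connected component of the fixed locus of a permutation acting on $\Mbar_{0,rn+2}$. The argument builds on an embedding used by Henderson and Rains for $r=2$.
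\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A wonderful compactification of a hyperplane arrangement is obtained by blowing up projective space along intersections of the hyperplanes until the arrangement becomes a normal crossings divisor. The intersections that are blown up form a building set, and in this paper we always use the smallest one. For the braid arrangement, the result is the moduli space of stable pointed curves of genus zero \cite{Kapranov, DCP}.

Fix integers $r\geq 2$ and $n\geq 1$ and a primitive $r$th root of unity $\zeta$. The {\bf $r$-braid arrangement} $\mcA^r_n$ in $\P^{n-1}$ consists of the hyperplanes
\[
\{x_i=0\}\quad (1\leq i\leq n)
\qquad\text{and}\qquad
\{x_i=\zeta^kx_j\}\quad (1\leq i<j\leq n,\ 0\leq k<r).
\]
Blankers, Clader, Halacheva, Liu, and Ross \cite{BCHLR} related it to heavy $(r,n)$-curves. These are certain stable rational curves carrying an automorphism of order $r$, whose marked points form two fixed points and $n$ free orbits (Definition~\ref{def:heavy}). Our purpose is to give a simpler proof of their main theorem.

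\begin{theorem}[\cite{BCHLR}]\label{thm:main}
For all $r\geq 2$ and $n\geq 1$, heavy $(r,n)$-curves have a fine moduli space $\Mbar^r_n$, and it is isomorphic to the wonderful compactification of $\mcA^r_n$ for the minimal building set.
\end{theorem}

\begin{remark}
The work closest to our proof is that of Henderson and Rains \cite[Section 4]{HR}. For $r=2$, they embed the wonderful compactification in $\Mbar_{0,2n+2}$ and identify its image as the subvariety of curves with a suitable involution. Our embedding is the direct extension of theirs, and it is an instance of the functoriality of wonderful models in \cite[Section 2]{Rains}. For general $r$, Henderson \cite{Henderson} indexed the boundary strata by trees with cyclic action. Fixed loci of permutations on $\Mbar_{0,m}$ were studied by Moon and Swinarski \cite{MS}, and a weighted relative of $\Mbar^r_n$ was constructed as a closed subscheme of a Hassett space in \cite{CDHLR}. What we add is a short argument that determines the image of the embedding, together with the functor it represents, for every $r$.
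\end{remark}

The proof in \cite{BCHLR} first finds the minimal building set using a poset of decorated graphs. It then identifies the compactification, one blow-up at a time, with a fiber product over Losev--Manin space. Finally, it constructs a family on the fiber product and shows that this family is flat and universal.

We work instead inside $\Mbar_{0,rn+2}$, where a universal family is already available. A point lies off $\mcA^r_n$ exactly when the $rn+1$ numbers $0$ and $\zeta^jx_i$ are distinct, so $\mcA^r_n$ is a linear slice of a larger braid arrangement. We check that its minimal building set is the slice of the larger one (Section~\ref{sec:building}). The wonderful compactification is therefore the closure in $\Mbar_{0,rn+2}$ of the locus of smooth heavy curves (Section~\ref{sec:closure}). On the other hand, the moduli problem is represented by an open and closed part of a smooth fixed locus, and an explicit formula writes every heavy curve as a limit of smooth ones (Section~\ref{sec:moduli}). So the two spaces coincide.

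We quote three standard results: the description of a wonderful compactification as a closure, the case of the ordinary braid arrangement (which \cite{BCHLR} also uses), and the fact that $\Mbar_{0,m}$ is a smooth fine moduli space. No result of \cite{BCHLR} or \cite{HR} is used. Schemes are of finite type over $\C$, and points are closed points.

\section{Background on wonderful compactifications}\label{sec:wc}

Let $\mcA$ be an arrangement of hyperplanes in the projective space $\P(V)$ of lines in $V$, and let $Y^\circ$ be its complement. A {\bf defining form} is a linear form on $V$ that cuts out a member of $\mcA$. A {\bf flat} is a subspace $X\subseteq V$ whose annihilator $X^\perp\subseteq V^*$ is spanned by defining forms.

\begin{definition}
A flat $X\neq V$ is {\bf decomposable} if $X^\perp=E_1\oplus E_2$, where $E_1$ and $E_2$ are nonzero and every defining form in $X^\perp$ lies in one of them. The {\bf minimal building set} $\mcG$ is the set of indecomposable flats $X\neq V$.
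\end{definition}

This agrees with the definition by product decompositions of the interval below $X$ in the intersection lattice. Indeed, a splitting of $X^\perp$ as above splits every subspace of $X^\perp$ spanned by defining forms. Conversely, in a product of two intervals the ranks add and each atom lies in one factor.

The {\bf wonderful compactification} $\Ybar$ is the iterated blow-up of $\P(V)$ along the strict transforms of the $\P(X)$ with $X\in\mcG$, taken in an inclusion-increasing order. The arrangements we consider all have $0\in\mcG$. In that case $\Ybar$ is isomorphic to the closure of the image of the map
\begin{equation}\label{eq:closure}
Y^\circ\longrightarrow\prod_{X\in\mcG}\P(V/X)
\end{equation}
given by the linear projections; see \cite[Sections 3 and 4]{DCP} or \cite[Section 2]{Li}. This is De Concini and Procesi's original definition, and it is the only description that we use.

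\begin{example}\label{ex:braid}
Let $L$ be a finite set with $|L|\geq 3$. For $S\subseteq L$ with $|S|\geq 2$, put
\[
V_S=\C^S/\C(1,\dots,1).
\]
The braid arrangement in $\P(V_L)$ consists of the hyperplanes $\{y_a=y_b\}$ for $a\neq b$. Its complement is identified with $\M_{0,|L|+1}$ by marking $\P^1$ at $\infty$ and at the points $y_a$. Its minimal building set consists of the kernels of the projections $V_L\to V_S$, and its wonderful compactification is $\Mbar_{0,|L|+1}$, by \cite[Theorem 4.3.3]{Kapranov} and \cite[Section 4.3]{DCP}. In other words, the projections $[y_a]_{a\in L}\mapsto[y_a]_{a\in S}$ extend to a closed embedding
\begin{equation}\label{eq:braid}
\Mbar_{0,|L|+1}\hookrightarrow\prod_{S\subseteq L,\ |S|\geq 2}\P(V_S).
\end{equation}
\end{example}

\section{The minimal building set of the $r$-braid arrangement}\label{sec:building}

From now on, $Y^\circ$, $\mcG$, and $\Ybar$ refer to $\mcA^r_n$. Write $[n]=\{1,\dots,n\}$ and $\Z_r=\Z/r\Z$, and set
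\[
L=\{0\}\sqcup([n]\times\Z_r).
\]
Let $\tau$ be the permutation of $L$ with $\tau(0)=0$ and $\tau(i,j)=(i,j+1)$. Define linear forms on $\C^n$ by $\ell_0=0$ and $\ell_{(i,j)}=\zeta^jx_i$. They are pairwise distinct and satisfy
\begin{equation}\label{eq:ell}
\ell_{\tau a}=\zeta\ell_a.
\end{equation}
Up to scalars, the defining forms of $\mcA^r_n$ are exactly the differences $\ell_a-\ell_b$ with $a\neq b$.

\begin{proposition}\label{prop:building}
The minimal building set $\mcG$ consists of the flats
\[
X_S=\{x\in\C^n \mid \ell_a(x)=\ell_b(x)\text{ for all }a,b\in S\},
\qquad S\subseteq L,\ |S|\geq 2.
\]
In particular, it contains $X_L=0$.
\end{proposition}

Different sets $S$ may give the same flat. The proof encodes a flat by a partition of $L$, as is usual for Dowling lattices \cite{Dowling}.

\begin{proof}
Suppose that $X_S^\perp=E_1\oplus E_2$ and that each defining form in $X_S^\perp$ lies in a summand. Color the edge $ab$ of the complete graph on $S$ by the summand containing $\ell_a-\ell_b$. In any triangle, two edges share a color. The three forms sum to zero, so the third edge has that color too. Hence all edges have the same color. Their forms span $X_S^\perp$, so the other summand is zero, and $X_S\in\mcG$.

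Conversely, let $X\in\mcG$. Partition $L$ by putting $a$ and $b$ in the same block when $\ell_a=\ell_b$ on $X$. The defining forms in $X^\perp$ are then, up to scalars, the differences within blocks, and some block $S$ has at least two elements. By \eqref{eq:ell}, $\tau$ permutes the blocks, and the differences within the blocks $\tau^kS$ together span $X_S^\perp$. Let $E$ be the span of the differences within the remaining blocks. Since $\bigcup_k\tau^kS$ is a union of $\tau$-orbits, $X_S^\perp$ and $E$ involve disjoint sets of the variables $x_i$. Thus $X^\perp=X_S^\perp\oplus E$. As $X$ is indecomposable, $E=0$ and $X=X_S$.
\end{proof}

\section{The wonderful compactification as a subvariety of $\Mbar_{0,rn+2}$}\label{sec:closure}

Write $\Mbar=\Mbar_{0,rn+2}$, with marked points $z_\infty$ and $z_a$ for $a\in L$. For $[x]\in Y^\circ$ the numbers $\ell_a(x)$ are distinct, so we have a morphism
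\[
\iota:Y^\circ\to\Mbar,\qquad [x]\mapsto\big(\P^1;\ z_\infty=\infty,\ z_a=\ell_a(x)\big).
\]

\begin{proposition}\label{prop:closure}
The morphism $\iota$ extends to an isomorphism from $\Ybar$ onto the closure of $\iota(Y^\circ)$ in $\Mbar$, with its reduced structure.
\end{proposition}

\begin{proof}
The linear map $\C^n\to V_S$ given by $x\mapsto(\ell_a(x))_{a\in S}$ has kernel $X_S$, so it induces a linear embedding $\P(\C^n/X_S)\hookrightarrow\P(V_S)$. By Proposition~\ref{prop:building}, every $X_S$ lies in $\mcG$, so these embeddings define a morphism
\[
\prod_{X\in\mcG}\P(\C^n/X)\longrightarrow\prod_{S\subseteq L,\ |S|\geq 2}\P(V_S).
\]
It is a closed embedding, because every $X\in\mcG$ equals $X_S$ for at least one $S$. Its composition with \eqref{eq:closure} is $\iota$ followed by the closed embedding \eqref{eq:braid}. Taking closures of the images of $Y^\circ$ gives the result.
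\end{proof}

\section{The wonderful compactification as a fine moduli space}\label{sec:moduli}

It remains to show that the closure of $\iota(Y^\circ)$ represents the moduli problem. Recall that $\Mbar$ is a smooth projective variety, that it is a fine moduli space, and that families of stable pointed curves of genus zero have no nontrivial automorphisms \cite{Knudsen}.

\subsection{Heavy curves and their families}

Extend $\tau$ by $\tau(\infty)=\infty$. For a curve $C$ in $\Mbar$, the components on the path from $z_0$ to $z_\infty$ form the {\bf central chain}. A {\bf standard coordinate} on a central component is one that equals $0$ at the special point in the direction of $z_0$ and $\infty$ at the special point in the direction of $z_\infty$. The following definition is from \cite[Section 5.1]{BCHLR}, where $z_\infty$, $z_0$, and $z_{(i,j)}$ are called $x^+$, $x^-$, and $z_i^j$.

\begin{definition}\label{def:heavy}
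A {\bf heavy $(r,n)$-curve} is a curve $C$ in $\Mbar$ together with an automorphism $\sigma$ of order $r$ of the underlying curve, such that
\begin{enumerate}
\item[(i)] $\sigma(z_a)=z_{\tau a}$ for all $a\in L\cup\{\infty\}$;
\item[(ii)] on each central component, $\sigma$ is multiplication by $\zeta$ in a standard coordinate;
\item[(iii)] $\sigma$ has finitely many fixed points.
\end{enumerate}
A {\bf family} of these over a scheme $B$ is a family $\mcC\to B$ of stable pointed curves, together with a $B$-automorphism $\sigma$ of $\mcC$ of order $r$, such that $\sigma\circ z_a=z_{\tau a}$ for all $a$ and every fiber is heavy. Isomorphisms of families must respect the sections and $\sigma$.
\end{definition}

As usual, families are flat and proper, and $\sigma\circ z_a=z_{\tau a}$ is an equality of morphisms, also when $B$ is not reduced.

The noncentral components of $C$ form trees, attached to the central chain at points with standard coordinate in $\C^*$. If (ii) holds, then $\langle\sigma\rangle$ permutes these points freely, so it permutes the noncentral components freely. In particular, (iii) follows from (ii).

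\subsection{Heavy curves are open and closed in a fixed locus}

Relabeling the marked points by $\tau$ is an automorphism of $\Mbar$ of finite order, which we also call $\tau$. Let $F\subseteq\Mbar$ be its fixed subscheme, that is, the equalizer of $\tau$ and the identity.

\begin{lemma}\label{lem:fixed}
The scheme $F$ is smooth. It is a fine moduli space for families of stable pointed curves with an automorphism $\sigma$ of order $r$ satisfying $\sigma\circ z_a=z_{\tau a}$ for all $a$.
\end{lemma}

\begin{proof}
Smoothness follows from the standard linearization argument (compare \cite[Proposition 3.4]{Edixhoven}). At a fixed point, averaging gives local parameters $t_1,\dots,t_m$ on $\Mbar$ that are eigenvectors of $\tau^*$. In $\C[[t_1,\dots,t_m]]$, the ideal of $F$ is generated by the elements $\tau^*h-h$, hence by those $t_k$ whose eigenvalue is not $1$.

A morphism $B\to\Mbar$ factors through $F$ exactly when the corresponding family $(\mcC;(z_a))$ is isomorphic to $(\mcC;(z_{\tau a}))$. Such an isomorphism is a $B$-automorphism $\sigma$ of $\mcC$ with $\sigma\circ z_a=z_{\tau a}$. Stable families have no nontrivial automorphisms, so $\sigma$ is unique, has the same order $r$ as the permutation $\tau$, and is respected by every isomorphism of pointed families.
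\end{proof}

Each point of $F$ thus comes with an automorphism $\sigma$. Let $H\subseteq F$ be the set of points at which $(C,\sigma)$ is heavy.

\begin{lemma}\label{lem:clopen}
The set $H$ is open and closed in $F$.
\end{lemma}

\begin{proof}
Let $C\in F$. Since $\sigma$ fixes $z_0$ and $z_\infty$, it preserves each central component $P$ and acts in a standard coordinate as multiplication by an $r$th root of unity $\lambda_P$. The curve is heavy exactly when every $\lambda_P$ equals $\zeta$.

These multipliers are cross-ratios. For $i\in[n]$, let $\rho_i:\Mbar\to\Mbar_{0,4}\cong\P^1$ be the morphism that remembers only $z_\infty,z_0,z_{(i,0)},z_{(i,1)}$, where $(\P^1;\infty,0,v,w)$ corresponds to $w/v\in\P^1$. Collapsing the noncentral trees of $C$ sends $z_{(i,0)}$ to a point $v\in\C^*$ of some central component $P$, and it sends $z_{(i,j)}$ to $\lambda_P^jv$. Hence
\[
\rho_i(C)=\lambda_P.
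\]
(This includes the case $\lambda_P=1$, in which a node separates $z_{(i,0)}$ and $z_{(i,1)}$ from $z_0$ and $z_\infty$.) By stability, every central component arises in this way from some $i$. Therefore $H$ is the subset of $F$ on which $\rho_1=\dots=\rho_n=\zeta$. Each $\rho_i$ takes only finitely many values on $F$, so it is locally constant there.
\end{proof}

\subsection{Every heavy curve is a limit of smooth ones}

A stable rational curve can be smoothed by running stable reduction backwards, using the positions of its special points as coefficients of polynomials. We carry out this familiar construction in coordinates adapted to $\sigma$.

\begin{lemma}\label{lem:dense}
Every $C\in H$ lies in the closure of $\iota(Y^\circ)$.
\end{lemma}

\begin{proof}
On each component $P$ of $C$, choose a coordinate $u_P$ that equals $\infty$ at the special point in the direction of $z_\infty$, in such a way that
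\begin{equation}\label{eq:coords}
u_{\sigma(P)}\circ\sigma=\zeta u_P.
\end{equation}
On central components, standard coordinates have this property. The other components are permuted freely, so we may choose $u_P$ on one component in each orbit and let \eqref{eq:coords} define the rest.

Let $P_0$ be the component containing $z_\infty$. For $a\in L$, let $P_0,P_1,\dots,P_d$ be the path of components leading to $z_a$, and set
\[
f_a(t)=c_0+c_1t+\dots+c_dt^d,
\qquad
c_k=\begin{cases}u_{P_k}(P_k\cap P_{k+1})&\text{if }k<d,\\ u_{P_d}(z_a)&\text{if }k=d.\end{cases}
\]
Since $\sigma$ carries the path to $z_a$ onto the path to $z_{\tau a}$, equation \eqref{eq:coords} gives $f_{\tau a}=\zeta f_a$. In particular $f_0=0$, and $f_a(t)=\ell_a(x(t))$ for all $a\in L$, where $x_i(t)=f_{(i,0)}(t)$.

Now consider the family $\P^1\times\A^1\to\A^1$, with coordinates $(y,t)$ and sections $y=\infty$ and $y=f_a(t)$. Identify the fiber at $t=0$ with $P_0$ by $y=u_{P_0}$. For each component $P$ attached to $P_0$, say at $u_{P_0}=c$, blow up the point $(c,0)$. This attaches a reduced line to the fiber at a node. The line has coordinate $y'=(y-c)/t$, equal to $\infty$ at the node, and we identify it with $P$ by $y'=u_P$. The sections through $(c,0)$ are those whose path continues to $P$, and in the chart $(y',t)$ they become $y'=c_1+c_2t+\dots+c_dt^{d-1}$. We can therefore repeat the step with $P$ in place of $P_0$.

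Continuing through the tree, we obtain a flat projective family over $\A^1$ whose pointed fiber at $t=0$ is $C$. The sections are disjoint at $t=0$, so over a neighborhood of $0$ this is a family of stable curves. For $t\neq 0$ in that neighborhood, $[x(t)]$ lies in $Y^\circ$ and the fiber is $\iota([x(t)])$.
\end{proof}

\subsection{The restricted family is universal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:clopen}, we may regard $H$ as an open subscheme of $F$. A morphism $B\to F$ factors through $H$ exactly when all fibers of the corresponding family are heavy. By Lemma~\ref{lem:fixed}, $H$ is therefore a fine moduli space $\Mbar^r_n$ for heavy $(r,n)$-curves, and its universal curve is the restriction of the one on $\Mbar$.

The same two lemmas show that $H$ is a smooth, hence reduced, closed subscheme of $\Mbar$. It contains $\iota(Y^\circ)$, since by \eqref{eq:ell} multiplication by $\zeta$ makes each curve $\iota([x])$ heavy. By Lemma~\ref{lem:dense}, $H$ is then the closure of $\iota(Y^\circ)$ with its reduced structure. Proposition~\ref{prop:closure} gives $\Ybar\cong H=\Mbar^r_n$.
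\end{proof}

\begin{thebibliography}{CDH$^+$23}

\bibitem[BCH$^+$25]{BCHLR}
V.~Blankers, E.~Clader, I.~Halacheva, H.~Liu, and D.~Ross, \emph{Moduli theory of the $r$-braid arrangement}, arXiv:2506.18205 (2025).

\bibitem[CDH$^+$23]{CDHLR}
E.~Clader, C.~Damiolini, D.~Huang, S.~Li, and R.~Ramadas, \emph{Permutohedral complexes and rational curves with cyclic action}, Manuscripta Math. \textbf{172} (2023), 805--856.

\bibitem[DCP95]{DCP}
C.~De~Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[Dow73]{Dowling}
T.~A. Dowling, \emph{A class of geometric lattices based on finite groups}, J. Combin. Theory Ser. B \textbf{14} (1973), 61--86.

\bibitem[Edi92]{Edixhoven}
B.~Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. \textbf{81} (1992), 291--306.

\bibitem[Hen04]{Henderson}
A.~Henderson, \emph{Representations of wreath products on cohomology of De Concini--Procesi compactifications}, Int. Math. Res. Not. (2004); arXiv:math/0307383.

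\bibitem[HR08]{HR}
A.~Henderson and E.~Rains, \emph{The cohomology of real De Concini--Procesi models of Coxeter type}, Int. Math. Res. Not. (2008); arXiv:math/0612010.

\bibitem[Kap93]{Kapranov}
M.~M. Kapranov, \emph{Chow quotients of Grassmannians. I}, I.~M. Gel'fand Seminar, Adv. Soviet Math., vol.~16, part~2, Amer. Math. Soc., 1993, 29--110.

\bibitem[Knu83]{Knudsen}
F.~F. Knudsen, \emph{The projectivity of the moduli space of stable curves. II. The stacks $M_{g,n}$}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem[Li09]{Li}
L.~Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. \textbf{58} (2009), 535--563.

\bibitem[MS14]{MS}
H.-B. Moon and D.~Swinarski, \emph{Effective curves on $\overline{M}_{0,n}$ from group actions}, arXiv:1406.2196 (2014).

\bibitem[Rai10]{Rains}
E.~M. Rains, \emph{The homology of real subspace arrangements}, J. Topol. \textbf{3} (2010), 786--818.

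\end{thebibliography}

\end{document}
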